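\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\GG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\PH{\mathrm{PH}}
\def\Hom{\mathrm{Hom}}
\def\Tor{\mathrm{Tor}}

\title[A short proof of the Fu--Ivanov theorem]{A short proof of the Fu--Ivanov theorem on path homology and homology of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
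Fu and Ivanov found a digraph $\GG$ whose rational and mod-$2$ path Euler characteristics differ, so that no space has the same integral and mod-$2$ homology as $\GG$. We prove their theorem directly from the definition of path chains, without constructing any bases. In degrees at most three, the dimension of the space of path chains of every finite digraph is independent of the field. In degree four, after a relabelling of the vertices of $\GG$, the paths become three-letter words, and rotating a word with distinct letters changes the sign of its cochain. The rotation has order three, which forces $2$-torsion. We also give a short proof of their basis theorem for digraphs without multisquares.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theory of Grigor'yan, Lin, Muranov and Yau \cite{GLMY} assigns to a digraph $G$ and a commutative ring $\KK$ a chain complex $\Omega_\bullet(G;\KK)$, a cochain complex $\Omega^\bullet(G;\KK)$ and path homology groups $\PH_*(G;\KK)$. The homology of any finite simplicial complex is the path homology of some digraph \cite{GMY}. Fu and Ivanov \cite{FI} discovered that the converse fails when two coefficient rings are considered together. Their counterexample is a digraph $\GG$ with eleven vertices.

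Their proof goes through a structure theory for digraphs without multisquares. It starts from the presentation of $\Omega^\bullet$ as a quadratic algebra, due to Ivanov and Mukoseev \cite{IM}. It then computes $\Omega^n$ from the components of a ``graph of short moves'' $\cS_n$ and dualises to get a basis of $\Omega_n$, extending Grigor'yan's basis of $\Omega_3$ \cite{Gri}. To apply this theory one shows that $\cS_3$ is bipartite, inspects all pairs of vertices of $\GG$ at distance two, draws $\cS_4(\GG)$ and finds a $9$-cycle in it. Later, Burfitt and Cutler developed an inductive construction of path chains. They used it to give examples for odd primes \cite{BC24}, and to recover the bases of Fu and Ivanov and study change of coefficients \cite{BC26}. Explicit descriptions of $\Omega_3$ for arbitrary digraphs were given in \cite{BC26} and by Li and Shen \cite{LS}.

In this paper we replace the structure theory by two observations about the linear equations that define $\Omega_n$.

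First, a path of length at most three occurs in at most two equations, and with opposite signs if it occurs in two. As for the incidence matrix of a directed graph, the rank of such a system is the same over all fields (Lemma~\ref{lem:low}). This handles the degrees $n\leq 3$ for all digraphs at once, with nothing to check about $\GG$.

Second, $\GG$ has more symmetry than its definition shows. After a shift of indices, its three middle layers are joined by a single rule: there is an arrow from an earlier layer to a later one exactly when the indices differ. The $4$-paths become words in three letters, and the relations of $\Omega^4(\GG;\ZZ)$ give, for distinct $i,j,k$,
\[
[ijk]=-[jki]=[kij]=-[ijk].
\]

Together these observations yield the whole of the following theorem (see Theorem~\ref{thm:example} and Corollary~\ref{cor:example}). We write $\FF_\ell=\ZZ/\ell\ZZ$ for a prime $\ell$. A space or a chain complex has \emph{homology of finite type} if each of its integral homology groups is finitely generated.

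\begin{theorem*}[Fu--Ivanov \cite{FI}]
The digraph $\GG$ given by \eqref{eq:original} has the following properties.
\begin{enumerate}
\item Its path Euler characteristics satisfy $\chi^{\QQ}(\GG)\neq\chi^{\FF_2}(\GG)$.
\item No space $X$ satisfies $H_*(X;\KK)\cong\PH_*(\GG;\KK)$ for both $\KK=\ZZ$ and $\KK=\FF_2$.
\item No space $X$ with homology of finite type satisfies $H_*(X;\FF)\cong\PH_*(\GG;\FF)$ for both $\FF=\QQ$ and $\FF=\FF_2$.
\item No chain complex $C_\bullet$ of free abelian groups with homology of finite type satisfies $H_*(C_\bullet\otimes\FF)\cong\PH_*(\GG;\FF)$ for both $\FF=\QQ$ and $\FF=\FF_2$.
\item For some $n$, no exact sequence has the form
\[
0\to\PH_n(\GG;\ZZ)\otimes\FF_2\to\PH_n(\GG;\FF_2)\to\Tor(\PH_{n-1}(\GG;\ZZ),\FF_2)\to0.
\]
\item The group $\Omega^4(\GG;\ZZ)$ contains an element of order two.
\end{enumerate}
\end{theorem*}

The digraph and the idea of using the Euler characteristic as the obstruction belong to Fu and Ivanov. Subsection~\ref{sec:euler} is a condensed form of their deduction of (2)--(5) from (1), and the rotation identity above is an algebraic form of their odd cycle. What we change is the proof of (1) and (6).

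The proof occupies Sections~\ref{sec:chains} and~\ref{sec:spaces}. Beyond elementary algebra it uses only the universal coefficient theorem. Section~\ref{sec:basis} is not needed for it; there we recover the basis theorems of \cite{FI} from the same equations.

\section{Path chains and cochains}\label{sec:chains}

Digraphs are finite and have no loops. The letter $\KK$ stands for a commutative ring and $\FF$ for a field. Tensor products and $\Tor$ are taken over $\ZZ$.

\subsection{Definitions}

We recall the definitions of \cite{GLMY}. A tuple $x=(x_0,\dots,x_n)$ of vertices of $G$ is \emph{regular} if $x_{i-1}\neq x_i$ for all $i$. It is an \emph{$n$-path} if $x_{i-1}\to x_i$ is an arrow for all $i$. Let $\cR_n$ be the free $\KK$-module with a basis $e_x$ indexed by the regular tuples, and put
\[
\partial e_{x_0,\dots,x_n}=\sum_{i=0}^n(-1)^ie_{x_0,\dots,\hat x_i,\dots,x_n},
\]
where non-regular terms are read as zero and $\cR_{-1}=0$. Let $\cR^\bullet$ be the dual complex, with dual basis $e^x$. Let $\cA_n\subseteq\cR_n$ be spanned by the paths, and let $\cN^n\subseteq\cR^n$ be spanned by the regular tuples that are not paths. The modules of path chains and path cochains are
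\[
\Omega_n(G;\KK)=\cA_n\cap\partial^{-1}(\cA_{n-1}),\qquad
\Omega^n(G;\KK)=\cR^n/(\cN^n+\partial\cN^{n-1}),
\]
and $\PH_*(G;\KK)$ is the homology of $\Omega_\bullet(G;\KK)$.

\subsection{Missing faces}

\begin{definition}
Let $p$ be an $n$-path. If deleting $p_i$ leaves a regular tuple $q$ that is not a path, we call $q$ a \emph{missing face} of $p$ of \emph{type} $i$. We write $P(q)$ for the set of $n$-paths that have $q$ as a missing face.
\end{definition}

Thus $p$ has a missing face of type $i$ exactly when $0<i<n$, $p_{i-1}\neq p_{i+1}$ and there is no arrow $p_{i-1}\to p_{i+1}$. The type is determined by $q$ alone, because $(q_{i-1},q_i)$ is the only consecutive pair in $q$ that is not an arrow. The set $P(q)$ consists of the paths obtained by inserting a vertex into this gap.

The next lemma just writes the definitions in coordinates. It is well known; compare \cite[Lemma 4.1]{GLMY} and \cite[Theorem 5.4]{IM}.

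\begin{lemma}\label{lem:equations}
Let $p$ range over the $n$-paths of $G$, and $q$ over all their missing faces.
\begin{enumerate}
\item $\Omega_n(G;\KK)$ consists of the sums $\sum_p\alpha_pe_p$ such that
\begin{equation}\label{eq:system}
\sum_{p\in P(q)}\alpha_p=0\quad\text{for all }q.
\end{equation}
\item $\Omega^n(G;\KK)$ is presented by generators $[p]$ and relations $\sum_{p\in P(q)}[p]=0$.
\end{enumerate}
In particular, $\Omega_n(G;\KK)\cong\Hom_\ZZ(\Omega^n(G;\ZZ),\KK)$.
\end{lemma}

\begin{proof}
Let $x=(x_0,\dots,x_{n-1})$ be a regular tuple that is not a path. The coefficient of $e_x$ in $\partial e_p$ is $(-1)^i$ if $x$ is a missing face of $p$ of type $i$, and zero otherwise. The sign depends only on $x$, which gives (1). The same number is the coefficient of $e^p$ in $\partial e^x$, and the classes of the $e^p$ form a basis of $\cR^n/\cN^n$, which gives (2). Finally, \eqref{eq:system} says precisely that $[p]\mapsto\alpha_p$ respects the relations.
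\end{proof}

\subsection{Degrees at most three}

\begin{lemma}\label{lem:low}
For every digraph $G$ and every $n\leq3$, the number $\dim_\FF\Omega_n(G;\FF)$ does not depend on the field $\FF$.
\end{lemma}

\begin{proof}
The numbers of unknowns and of equations in \eqref{eq:system} do not depend on $\FF$. So it suffices to prove the same for the dimension of the space of linear dependences among the equations.

For each missing face $q$, of type $i$ say, multiply its equation by $(-1)^i\lambda_q$ with $\lambda_q\in\FF$, and add the results. Since $n\leq3$, a path has at most two missing faces, and if it has two, their types are $1$ and $2$. Hence all the unknowns cancel if and only if
\begin{align*}
\lambda_q&=\lambda_{q'}&&\text{whenever $q$ and $q'$ are the two missing faces of a path,}\\
\lambda_q&=0&&\text{whenever $q$ is the only missing face of a path.}
\end{align*}
The first line says that $\lambda$ is constant on the classes of an equivalence relation, and the second that it vanishes on certain classes. The dimension in question is the number of remaining classes, which depends only on $G$ and $n$.
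\end{proof}

\section{Comparison with spaces}\label{sec:spaces}

\subsection{The Euler characteristic as an obstruction}\label{sec:euler}

If $\PH_n(G;\FF)=0$ for almost all $n$, the \emph{path Euler characteristic} is defined by
\[
\chi^\FF(G)=\sum_n(-1)^n\dim_\FF\PH_n(G;\FF).
\]
If $\Omega_\bullet(G;\FF)$ is bounded, it equals $\sum_n(-1)^n\dim_\FF\Omega_n(G;\FF)$.

The universal coefficient theorem \cite[Theorem 3.6.2]{Wei} provides, for a chain complex $C_\bullet$ of free abelian groups and an abelian group $M$, exact sequences
\begin{equation}\label{eq:uct}
0\to H_n(C_\bullet)\otimes M\to H_n(C_\bullet\otimes M)\to\Tor(H_{n-1}(C_\bullet),M)\to0.
\end{equation}
For $M=\QQ$ the $\Tor$ term is zero.

\begin{proposition}[{cf.\ \cite[Proposition 5.3]{FI}}]\label{prop:obstruction}
Suppose that $\chi^\QQ(G)$ and $\chi^{\FF_\ell}(G)$ are defined and different. Then statements \textup{(2)--(5)} of the theorem in the introduction hold with $G$ and $\FF_\ell$ in place of $\GG$ and $\FF_2$.
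\end{proposition}

\begin{proof}
We claim that there are no finitely generated abelian groups $A_n$, $n\in\ZZ$, with $\PH_n(G;\QQ)\cong A_n\otimes\QQ$ and with exact sequences
\[
0\to A_n\otimes\FF_\ell\to\PH_n(G;\FF_\ell)\to\Tor(A_{n-1},\FF_\ell)\to0
\]
for all $n$. Suppose there were. Checking on cyclic summands, we get
\[
\dim(A_n\otimes\FF_\ell)-\dim\Tor(A_n,\FF_\ell)=\dim(A_n\otimes\QQ).
\]
All three terms vanish for almost all $n$, because both Euler characteristics are defined. The alternating sum over $n$ reads $\chi^{\FF_\ell}(G)=\chi^\QQ(G)$, a contradiction.

By \eqref{eq:uct}, the claim for $A_n=H_n(C_\bullet)$ gives (4), and (3) is the case of the singular chain complex. Clearing denominators shows that $\Omega_\bullet(G;\QQ)=\Omega_\bullet(G;\ZZ)\otimes\QQ$, so $\PH_n(G;\QQ)\cong\PH_n(G;\ZZ)\otimes\QQ$. Thus the claim for the finitely generated groups $A_n=\PH_n(G;\ZZ)$ gives (5). Finally, for a space as in (2), the sequences \eqref{eq:uct} would contradict (5).
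\end{proof}

\subsection{The example of Fu and Ivanov}

The digraph $\GG$ of \cite{FI} has vertices $x_0$, $x_4$ and $x_1^i,x_2^i,x_3^i$ for $i\in\ZZ/3\ZZ$. Its arrows are
\begin{equation}\label{eq:original}
\begin{gathered}
x_0\to x_1^i,\qquad x_3^i\to x_4,\\
x_1^i\to x_2^i,\,x_2^{i+1},\qquad
x_2^i\to x_3^i,\,x_3^{i+1},\qquad
x_1^i\to x_3^i,\,x_3^{i+2}.
\end{gathered}
\end{equation}
We rename the vertices:
\[
s=x_0,\qquad a_i=x_1^i,\qquad b_i=x_2^{i+2},\qquad c_i=x_3^{i+1},\qquad t=x_4.
\]
The arrows become $s\to a_i$ and $c_i\to t$ for all $i$, together with
\[
a_i\to b_j,\qquad b_i\to c_j,\qquad a_i\to c_j\qquad\text{for all }i\neq j.
\]
Schematically, $\GG$ is
\[
\begin{tikzcd}
s\ar[r]&\{a_i\}\ar[r,"\neq"']\ar[rr,bend left=30,"\neq"]&\{b_i\}\ar[r,"\neq"']&\{c_i\}\ar[r]&t.
\end{tikzcd}
\]

\begin{theorem}\label{thm:example}
We have $\Omega^4(\GG;\ZZ)\cong\ZZ/2\ZZ$ and $\chi^{\FF_2}(\GG)=\chi^\QQ(\GG)+1$.
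\end{theorem}

\begin{proof}
The $4$-paths of $\GG$ are the tuples $(s,a_u,b_v,c_w,t)$ with $u\neq v$ and $v\neq w$. Write $[uvw]$ for the corresponding generator of $\Omega^4(\GG;\ZZ)$. From now on, $(i,j,k)$ denotes an arbitrary ordering of the three indices. The missing faces of the $4$-paths are the tuples
\[
(s,b_j,c_i,t),\qquad(s,a_i,c_i,t),\qquad(s,a_i,b_j,t).
\]
Their gaps are filled by $a_i$ or $a_k$, by $b_j$ or $b_k$, and by $c_i$ or $c_k$, respectively. So by Lemma~\ref{lem:equations} the defining relations are
\begin{equation}\label{eq:relations}
[kji]=[iki]=[ijk]=-[iji].
\end{equation}
In words, replacing any one letter of $iji$ by $k$ changes the sign.

Exchanging $j$ and $k$ in \eqref{eq:relations} gives $[jki]=-[iki]$, and therefore $[ijk]=-[jki]$. Using this three times, we obtain
\[
[ijk]=-[jki]=[kij]=-[ijk].
\]
Hence $2[ijk]=0$ and $[ijk]=[jki]=[kji]=[iji]$. Rotation and reversal generate all permutations of three letters, so all the generators are equal to one element, which is killed by $2$. This element is nonzero, because sending every generator to $1\in\ZZ/2\ZZ$ respects \eqref{eq:relations}. Thus $\Omega^4(\GG;\ZZ)\cong\ZZ/2\ZZ$.

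By Lemma~\ref{lem:equations}, the space $\Omega_4(\GG;\FF)\cong\Hom(\ZZ/2\ZZ,\FF)$ has dimension $0$ for $\FF=\QQ$ and dimension $1$ for $\FF=\FF_2$. In degrees below four the dimensions over the two fields agree by Lemma~\ref{lem:low}, and in degrees above four there are no paths. So $\chi^{\FF_2}(\GG)=\chi^\QQ(\GG)+1$.
\end{proof}

\begin{corollary}\label{cor:example}
All six statements of the theorem in the introduction hold.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:example} gives (1) and (6), and Proposition~\ref{prop:obstruction} then gives the rest.
\end{proof}

\begin{remark}
Lemma~\ref{lem:low} also shows that a failure as in (5) never occurs for $n\leq2$. Indeed, for $n\leq3$ the integer matrix of \eqref{eq:system} has the same rank over every field, so all nonzero entries of its Smith normal form equal $1$. The natural map $\Omega_n(G;\ZZ)\otimes\KK\to\Omega_n(G;\KK)$ is therefore an isomorphism for $n\leq3$. By \eqref{eq:uct}, every digraph $G$ and every commutative ring $\KK$ admit exact sequences
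\[
0\to\PH_n(G;\ZZ)\otimes\KK\to\PH_n(G;\KK)\to\Tor(\PH_{n-1}(G;\ZZ),\KK)\to0
\]
for $n\leq 2$. Burfitt and Cutler \cite{BC26} prove this for rings of characteristic two, and leave open the case $n=2$ in odd characteristic.
\end{remark}

\section{Bases for digraphs without multisquares}\label{sec:basis}

A digraph has \emph{no multisquares} if at most two $2$-paths lead from $x$ to $y$ whenever $x\neq y$ and there is no arrow $x\to y$. In such a digraph every set $P(q)$ has one or two elements, and the notions of \cite[Section 3]{FI} take the following form. The \emph{graph of short moves} $\cS_n$ has the $n$-paths as vertices and the two-element sets $P(q)$ as edges. A path $p$ is \emph{thin} if $P(q)=\{p\}$ for some $q$. A connected component of $\cS_n$ is \emph{thick} if it contains no thin path.

Let $B$ be the set of thick bipartite components and $N$ the set of thick non-bipartite components. In each component $c$ choose any path $p_c$ and any spanning tree. For $p\in c$ put $\varepsilon(p)=(-1)^m$, where $m$ is the distance from $p_c$ to $p$ in the tree, and set
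\[
s_c=\sum_{p\in c}\varepsilon(p)e_p.
\]
If $c$ is bipartite, then $\varepsilon$ records its bipartition. In characteristic two, $s_c$ is just the sum of the paths in $c$.

\begin{theorem}[{cf.\ \cite[Theorems 4.3 and 4.7]{FI}}]
Let $G$ have no multisquares, and put $\KK[2]=\{\alpha\in\KK:2\alpha=0\}$. Then $[p]=0$ for every path $p$ outside the thick components, and
\begin{align*}
\Omega^n(G;\KK)&=\bigoplus_{c\in B}\KK\cdot[p_c]\ \oplus\ \bigoplus_{c\in N}(\KK/2\KK)\cdot[p_c],\\
\Omega_n(G;\KK)&=\bigoplus_{c\in B}\KK\cdot s_c\ \oplus\ \bigoplus_{c\in N}\KK[2]\cdot s_c.
\end{align*}
Over a field, the $[p_c]$ and the $s_c$ are dual bases, where $c$ runs over $B\cup N$ in characteristic two and over $B$ otherwise.
\end{theorem}

\begin{proof}
Each relation of Lemma~\ref{lem:equations} involves only one component $c$. The relations given by the edges of its tree are equivalent to $[p]=\varepsilon(p)[p_c]$ for $p\in c$. Use them to eliminate all generators in $c$ except $[p_c]$. The relation of a thin path becomes $[p_c]=0$. The relation of an edge becomes trivial if its ends have opposite signs, and becomes $2[p_c]=0$ if they have equal signs. An edge of the second kind exists exactly when $c$ is not bipartite. This proves the assertions about $\Omega^n$.

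The same elimination, applied to the unknowns $\alpha_p$ of \eqref{eq:system}, gives the formula for $\Omega_n$. The value of $[p]$ on a path chain is the coefficient of $e_p$ in it, so $[p_c]$ takes the value $1$ on $s_c$ and $0$ on the other basis elements.
\end{proof}

\end{document}
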